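\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\A{\mathcal A}\def\C{\mathcal C}\def\E{\mathcal E}\def\K{\mathcal K}\def\M{\mathcal M}
\def\Span{\mathsf{Span}}\def\Ex{\mathsf{Ex}}\def\Map{\mathsf{Map}}
\def\Loop{\mathrm{Loop}}\def\NU{\mathrm{NU}}\def\Perm{\mathrm{Perm}}
\def\var{\Rightarrow_{\mathrm{var}}}\def\reg{\Rightarrow_{\mathrm{reg}}}

\title{Exact Categories Built from Spans\\ and the failure of algebraicity for linear exactness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an implication between linear Mal'tsev conditions which holds for varieties need not hold for regular categories, or even for Barr-exact ones. For any family of matrix conditions we construct a generic exact category satisfying it, from the quotient of a span category by a stable system, and determine all matrix conditions valid in that category. We obtain an exact Goursat majority category in which a symmetric relation has a triangle but no loop, whereas each of the two properties forces a loop in a variety. The same failure occurs for every non-trivial simple matrix condition that does not imply the Mal'tsev property. It follows that Goursat categories and majority categories admit no embedding theorem with varieties of the same kind as targets. We also show that, in contrast to Ol\v s\'ak's theorem for idempotent varieties, there is no weakest non-trivial matrix condition for exact categories.
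\end{abstract}

\section{Introduction}

Every linear Mal'tsev condition can be read in a regular category. One writes its identities as a matrix $M$ and asks that all internal relations be closed under the rule encoded by $M$ (see \cite{J}). Mal'tsev, Goursat, $n$-permutable and majority categories arise in this way (\cite{CKP}, \cite{JRV}, \cite{H}), as do the linear exactness properties of \cite{JJ}. For two matrices we write
$$M\var N$$
if every variety satisfying $M$ satisfies $N$, and
$$M\reg N$$
if every regular category satisfying $M$ satisfies $N$. The second statement implies the first.

The converse has been confirmed in many instances, by imitating computations with terms through approximate co-operations \cite{JRV} or partial operations \cite{Ja}. Whether it always holds is the \emph{algebraicity problem} for linear exactness properties (see \cite{JJ}, \cite{HJ}). Hoefnagel and Jacqmin \cite{HJ} proved that it does when $N$ is the Mal'tsev matrix. It would hold for all $N$ if the small regular categories satisfying $M$ could be embedded into powers of varieties satisfying $M$. However, the targets of Jacqmin's embedding theorems \cite{Ja} are essentially algebraic categories, rather than varieties.

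In this paper we solve the problem in the negative. The simplest witness is the allegorical law
$$1\wedge r^3\;\le\; r\cdot(1\wedge r)\cdot r\qquad\text{for } r=r^\circ,$$
which produces a loop from a triangle. It holds in every Goursat variety and in every majority variety (Proposition \ref{varieties}), but it fails in an exact category that has both properties (Theorem \ref{main}). More generally, algebraicity fails for \emph{every} non-trivial simple matrix $M$ that does not imply the Mal'tsev property. A second example is an exact Goursat category which has no conservative regular functor into any product of Taylor varieties (Corollary \ref{embedding}).

Our method comes from Hosseini, Shir Ali Nasab, Tholen and Yeganeh \cite{HSTY}. They turn the members of a pullback-stable, composition-closed class $\E$ into covers by forming the allegory
$$\Span_\E(\C),$$
and they show that equality in this quotient is witnessed by a single span of $\E$-morphisms. We take for $\C$ the dual of a category of finite relational structures, and for $\E$ the class generated by the morphisms which $M$ requires to be covers. Their description then tells us exactly which other morphisms become covers. The outcome is a combinatorial criterion for $M\reg N$ (Theorem \ref{criterion}). It says that a regular category may apply the operations of $M$ in successive rounds, but must use new operation symbols in each round.

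The combinatorics used to evaluate the criterion has antecedents in the theory of constraint satisfaction. The infinite complete graph is known to have quasi-majority polymorphisms but no Siggers polymorphism. Bodirsky, Mottet, Ol\v s\'ak, Opr\v sal, Pinsker and Willard \cite{BMOOPW} used quasi near-unanimity operations to show that there is no weakest non-trivial condition of height one, and Section 7 adapts their idea. The argument of Section 5 is a variant of a loop lemma of Ol\v s\'ak \cite{O1}. What we add is the construction of the generic exact categories, the criterion, and their consequences for the algebraicity and embedding problems.

In all our counterexamples the conclusion $N$ has an existentially quantified variable. We do not settle the special case in which both matrices are simple, which is the setting of \cite{HJJ}.

\section{Exact categories obtained from stable systems}

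\emph{In this section $\C$ is a small finitely complete category, and $\E$ is a class of morphisms which contains the split epimorphisms, is closed under composition and is stable under pullback.}

The category $\Span_\E(\C)$ has the objects of $\C$. Its morphisms $[f,g]:A\to B$ are classes of spans $A\xleftarrow{f}D\xrightarrow{g}B$, under the equivalence relation generated by $(fe,ge)\sim(f,g)$ for $e\in\E$. We use the following results of \cite[4.3, 4.1, 3.5, 5.1]{HSTY}.
\begin{itemize}
\item $\Span_\E(\C)$ is an allegory. Composites are formed by pullback, meets by pullback over $A\times B$, and $[f,g]^\circ=[g,f]$.
\item $[f,g]=[h,k]$ if, and only if, $\langle f,g\rangle x=\langle h,k\rangle y$ for some $x,y\in\E$.
\item If $\langle f,g\rangle$ factors through $\langle h,k\rangle$, then $[f,g]\le[h,k]$.
\item Each $[1,f]$ is a map.
\end{itemize}

\begin{lemma}\label{order}
One has $[f,g]\le[h,k]$ if, and only if, $\langle f,g\rangle e=\langle h,k\rangle v$ for some $e\in\E$ and some morphism $v$.
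\end{lemma}
\begin{proof}
Given $e$ and $v$, we have $[f,g]=[fe,ge]\le[h,k]$. Conversely, let $\rho_1,\rho_2$ be the projections of the pullback of $\langle f,g\rangle$ and $\langle h,k\rangle$. The inequality means that $[f,g]=[f\rho_1,g\rho_1]$. Hence there are $x,y\in\E$ with $\langle f,g\rangle x=\langle f,g\rangle\rho_1y=\langle h,k\rangle\rho_2y$.
\end{proof}

Recall that an allegory is \emph{pre-tabular} if each of its morphisms lies below a tabular one. Splitting all symmetric idempotents of a unitary pre-tabular allegory $\A$ gives a unitary, tabular and effective allegory $\widehat\A$, which contains $\A$ as a full suballegory and has the same unit \cite[2.164--2.169]{FS}. The category $\Map(\widehat\A)$ is then Barr-exact. Its pullbacks are given by tabulations, its terminal object is the unit, and its allegory of relations is $\widehat\A$ (see \cite[2.14--2.15]{FS}, \cite[A3.2--A3.3]{El}).

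\begin{theorem}\label{exact}
There are a small Barr-exact category $\Ex(\C,\E)$ and a finite-limit-preserving functor $\Gamma:\C\to\Ex(\C,\E)$ such that:
\begin{itemize}
\item[\rm(1)] every object is the codomain of a regular epimorphism from some $\Gamma P$;
\item[\rm(2)] every subobject of $\Gamma P$ is the image of $\Gamma u$, for some $u:Q\to P$;
\item[\rm(3)] $\Gamma u$ is a regular epimorphism if, and only if, $uv\in\E$ for some $v$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $\A=\Span_\E(\C)$. If $\langle f,g\rangle$ is monic in $\C$, then the maps $[1,f]$ and $[1,g]$ tabulate $[f,g]$. Indeed, $[f,g]=[1,g]\cdot[1,f]^\circ$, and the meet of the kernel pairs of $f$ and $g$ is the kernel pair of $\langle f,g\rangle$, which is the identity span. In particular, the largest morphism $[\pi_1,\pi_2]:A\to B$ is tabular, so that $\A$ is pre-tabular. The terminal object $1$ of $\C$ is a unit, since its identity is the largest morphism $1\to1$ and every object has a map to it.

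Let $\Ex(\C,\E)=\Map(\widehat\A)$ and $\Gamma f=[1,f]$. The functor $\Gamma$ preserves the terminal object. It also preserves pullbacks, because the pullback projections of $h$ and $k$ are jointly monic and therefore tabulate $[1,k]^\circ\cdot[1,h]$.

The subobjects of $\Gamma P$ form the ordered set $\widehat\A(1,P)=\A(1,P)$, in which the image of $\Gamma u$ is $[\,!,u]$. This proves (2). The morphism $\Gamma u$ is a regular epimorphism precisely when $[\,!,1_P]\le[\,!,u]$, so (3) follows from Lemma \ref{order}. Finally, the object splitting a symmetric idempotent $s$ on $P$ is a quotient of the subobject of $\Gamma P$ given by $1\wedge s$. Together with (2), this proves (1).
\end{proof}

\section{Matrix conditions in regular categories}

A \emph{matrix} $M$ has $r\ge1$ rows, $m\ge 1$ \emph{left columns} with entries among the variables $x_1,\dots,x_l$, and $m'\ge1$ \emph{right columns} with entries among $x_1,\dots,x_l,z_1,\dots,z_k$. We assume that each $z_e$ occurs. The intended rule is this: if the left columns lie in a relation, then there are $z_1,\dots,z_k$ for which the right columns lie in it too.

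For a morphism $u:Q\to X^r$ in a finitely complete category, we describe two finite limits by their generalized elements.
\begin{itemize}
\item An element of $L_M(u)$ consists of elements $x_1,\dots,x_l$ of $X$ and $q_1,\dots,q_m$ of $Q$, such that $uq_c$ is the $c$-th left column for every $c$.
\item An element of $K_M(u)$ has, in addition, elements $z_1,\dots,z_k$ of $X$ and $q'_1,\dots,q'_{m'}$ of $Q$, such that $uq'_j$ is the $j$-th right column for every $j$.
\end{itemize}
We denote the projection by
$$\kappa_M(u):K_M(u)\longrightarrow L_M(u).$$
Functors preserving finite limits preserve this construction.

\begin{definition}[see \cite{J}]
A regular category \emph{satisfies} $M$ if $\kappa_M(u)$ is a regular epimorphism for every monomorphism $u:R\to X^r$.
\end{definition}

A variety satisfies $M$ precisely when it has $m$-ary terms $p_1,\dots,p_{m'}$ and $l$-ary terms $w_1,\dots,w_k$ for which the \emph{identities of $M$} hold:
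$$p_j(\text{$i$-th left row})=\text{entry in row $i$ of the $j$-th right column},$$
where $z_e$ is read as $w_e(x_1,\dots,x_l)$. To obtain the terms, one applies the rule to the relation generated by the left columns on the free algebra \cite{J}.

\begin{lemma}\label{closed}
In a regular category the following hold.
\begin{itemize}
\item[\rm(1)] If $i$ is the image of $u:Q\to X^r$, then $\kappa_M(u)$ is a regular epimorphism if, and only if, $\kappa_M(i)$ is one.
\item[\rm(2)] Let $c:X'\to X$ be a regular epimorphism, and let $i'$ be the inverse image of a monomorphism $i:R\to X^r$ under $c^r$. If $\kappa_M(i')$ is a regular epimorphism, then so is $\kappa_M(i)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Write $u=ie$. The morphisms $L_M(u)\to L_M(i)$ and $K_M(u)\to K_M(i)\times_{L_M(i)}L_M(u)$ are pullbacks of $e^m$ and $e^{m'}$, so they are regular epimorphisms. Thus $\kappa_M(u)$ is a regular epimorphism followed by the pullback of $\kappa_M(i)$ along a regular epimorphism. The claim follows.

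(2) The morphism $L_M(i')\to L_M(i)$ is a pullback of $c^l$. Its composite with $\kappa_M(i')$ is therefore a regular epimorphism, and this composite factors through $\kappa_M(i)$.
\end{proof}

We will use three kinds of matrices, and write $x,y$ for $x_1,x_2$.

\medskip\noindent\emph{Simple matrices.} These have $k=0$ and $m'=1$. For a row $i$, let $C_i$ be the set of indices of the left columns that agree with the right column in that row. Identifying all variables other than the right entry of the row gives the identity
\begin{equation}\label{absorb}
p(v_1,\dots,v_m)=x,\qquad\text{where } v_c=x \text{ for } c\in C_i \text{ and } v_c=y\text{ otherwise}.
\end{equation}
In particular, $p$ is idempotent. We call $M$ \emph{$n$-trivial} if $C_{i_1}\cap\dots\cap C_{i_n}\ne\emptyset$ for any $n$ rows, with repetitions allowed. We call it \emph{trivial} if this holds for all $n$.

Suppose that $C_i\cap C_j=\emptyset$. Substitute one variable at the places in $C_i$, another at the places in $C_j$, and a third at the remaining places. By (\ref{absorb}), this turns $p$ into a Mal'tsev term. Hence \emph{a simple matrix which does not imply the Mal'tsev property in varieties is $2$-trivial}.

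For $s\ge3$, the near-unanimity matrix $\NU_s$ has $s$ rows and $s$ left columns, with $y$ on the diagonal and $x$ in all other places, including the right column. It is $(s-1)$-trivial and non-trivial. The matrix $\NU_3$ defines the majority categories of \cite{H}.

\medskip\noindent\emph{Permutability.} For $s\ge3$, the matrix $\Perm_s$ has the left columns $(x,x)$, $(y,x)$, $(y,y)$ and the right columns $(z_{j-1},z_j)$ for $1\le j\le s-1$, where $z_0$ means $x$ and $z_{s-1}$ means $y$. Its identities are those of Hagemann and Mitschke:
$$p_j(x,y,y)=z_{j-1},\qquad p_j(x,x,y)=z_j.$$
It defines the $s$-permutable categories \cite{JRV}, and for $s=3$ the Goursat categories.

\medskip\noindent\emph{Loop conditions.} A \emph{loop} of a relation is a constant tuple in it. For $n,s\ge2$, the left columns of $\Loop(n,s)$ are all non-constant $n$-tuples in $x_1,\dots,x_s$, and its only right column is $(z_1,\dots,z_1)$. Thus $\Loop(2,3)$ is the condition of Siggers \cite{S}, and $\Loop(3,2)$ is that of Ol\v s\'ak \cite{O1}.

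\section{Implications arising from stable systems}

Fix $n\ge1$. By a \emph{structure} we mean a set with an $n$-ary relation, whose members we call its \emph{tuples}. Let $\C_n$ be the dual of a skeleton of the category of finite structures and homomorphisms. It is small and finitely complete.

For a family $\M$ of matrices, let $\E_\M$ consist of all finite composites in $\C_n$ of
\begin{itemize}
\item split epimorphisms, and
\item pullbacks of morphisms $\kappa_M(u)$, where $M\in\M$ has $r$ rows and $u:Q\to P^r$ is any morphism of $\C_n$.
\end{itemize}
Both kinds of morphisms are stable under pullback, so Section 2 applies. We put
$$\Ex_n(\M)=\Ex(\C_n,\E_\M).$$

\begin{proposition}\label{satisfies}
The exact category $\Ex_n(\M)$ satisfies every $M\in\M$.
\end{proposition}
\begin{proof}
Let $R\to X^r$ be a monomorphism. By Theorem \ref{exact}, there is a regular epimorphism $\Gamma P\to X$, and the inverse image of $R$ in $\Gamma(P^r)$ is the image of some $\Gamma u$. Since $\kappa_M(u)\in\E_\M$, the morphism $\kappa_M(\Gamma u)\cong\Gamma\kappa_M(u)$ is a regular epimorphism. Now apply the two parts of Lemma \ref{closed}.
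\end{proof}

In order to describe $\E_\M$, we apply the operations of $M$ to a structure exactly once. This is the usual indicator construction of constraint satisfaction, with the original structure retained.

\begin{definition}
For a structure $D$, the elements of $T_MD$ are the formal expressions
$$d,\qquad p_j(a_1,\dots,a_m),\qquad w_e(a_1,\dots,a_l)\qquad(d,a_1,a_2,\ldots\in D),$$
modulo the equivalence relation generated by the identities of $M$, with their variables replaced by elements of $D$. The tuples of $T_MD$ are the images of the tuples of $D$, together with all $p_j(t_1,\dots,t_m)$, formed componentwise from tuples $t_1,\dots,t_m$ of $D$.
\end{definition}

Clearly $T_M$ is a functor which preserves finiteness, and $d\mapsto d$ is a natural homomorphism $\eta_D:D\to T_MD$. Call a homomorphism of finite structures an \emph{$M$-step} if, as a morphism of $\C_n$, it is a pullback of some $\kappa_M(u)$.

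\begin{lemma}\label{step}
For finite $D$, the homomorphism $\eta_D$ is an $M$-step. For every $M$-step $f:D\to D'$ there is a homomorphism $g:D'\to T_MD$ with $gf=\eta_D$.
\end{lemma}
\begin{proof}
A morphism $u:Q\to P^r$ of $\C_n$ is a list of homomorphisms $u_1,\dots,u_r:P\to Q$. A homomorphism $L_M(u)\to D$ is a list of homomorphisms $\xi_1,\dots,\xi_l:P\to D$ and $q_1,\dots,q_m:Q\to D$, such that $q_cu_i=\xi_a$ whenever the $c$-th left column has the entry $x_a$ in row $i$.

The corresponding $M$-step adjoins to $D$ copies $P_1,\dots,P_k$ of $P$ and copies $Q_1,\dots,Q_{m'}$ of $Q$. For $v\in P$, it identifies $u_i(v)\in Q_j$ with $\xi_a(v)\in D$ if the $j$-th right column has the entry $x_a$ in row $i$, and with $v\in P_e$ if that entry is $z_e$. Since each $z_e$ occurs, every tuple of $P_e$ becomes equal to a tuple of some $Q_j$.

Define $g$ to be $\eta_D$ on $D$, and put
$$g(v)=p_j(q_1v,\dots,q_mv)\quad(v\in Q_j),\qquad g(v)=w_e(\xi_1v,\dots,\xi_lv)\quad(v\in P_e).$$
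The identities of $M$ show that $g$ respects the identifications. It preserves the tuples of $D$ and of each $Q_j$, and hence all tuples.

For the first assertion take the power structures $P=D^l$ and $Q=D^m$. Let $u_i$ evaluate the $i$-th left row, and let the $\xi_a$ and $q_c$ be the projections. The structure just described is then $T_MD$.
\end{proof}

Let $N$ be a matrix with $n$ rows. We denote by $G_N$ the structure whose elements are the variables $x_a$ of $N$ and whose tuples are its left columns. We denote by $H_N$ the structure formed by all variables and all columns of $N$.

\begin{theorem}\label{criterion}
For a family $\M$ of matrices and a matrix $N$ with $n$ rows, the following are equivalent:
\begin{itemize}
\item[\rm(i)] every regular category satisfying $\M$ satisfies $N$;
\item[\rm(ii)] the exact category $\Ex_n(\M)$ satisfies $N$;
\item[\rm(iii)] for some $d\ge0$ and $M_1,\dots,M_d\in\M$, the composite
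$$G_N\longrightarrow T_{M_d}\cdots T_{M_1}G_N$$
of the homomorphisms $\eta$ extends to a homomorphism on $H_N$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $I$ be the one-element structure without tuples, and let $J$ consist of $n$ distinct elements forming one tuple. These elements define a monomorphism $\rho:J\to I^n$ in $\C_n$, and $\kappa_N(\rho)$ is the dual of the inclusion $G_N\to H_N$.

(i)$\Rightarrow$(ii) follows from Proposition \ref{satisfies}.

(ii)$\Rightarrow$(iii): The morphism $\Gamma\kappa_N(\rho)$ is a regular epimorphism. By Theorem \ref{exact}(3), there is a homomorphism $H_N\to D$ whose restriction $e$ to $G_N$ is a composite of split monomorphisms and $M$-steps, with $M\in\M$. It suffices to find $\varphi:D\to T_{M_d}\cdots T_{M_1}G_N$ such that $\varphi e$ is the composite of the $\eta$'s.

We argue by induction on the number of factors of $e$, starting with $\varphi=1$. Suppose that $\varphi$ has been found for $e$, and let $f:D\to D'$ be a further factor. If $f$ has a retraction $g$, then $\varphi g$ serves for $fe$. If $f$ is an $M$-step, take $g$ from Lemma \ref{step}. Then $T_M\varphi\circ g$ serves, since
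$$T_M\varphi\circ g\circ fe=T_M\varphi\circ\eta_D\circ e=\eta\circ\varphi e.$$

(iii)$\Rightarrow$(i): Let $\K$ be a regular category satisfying $\M$, and let $i:R\to X^n$ be a monomorphism in $\K$. For a finite structure $D$, let $\Phi D$ be the subobject of $X^D$ whose $S$-elements are the homomorphisms from $D$ to the structure $(\K(S,X),\K(S,R))$. This defines a finite-limit-preserving functor $\Phi:\C_n\to\K$ with $\Phi\rho\cong i$.

By Lemma \ref{closed}(1), $\Phi$ sends each $\kappa_M(u)$ with $M\in\M$ to a regular epimorphism. The same is then true of each $M$-step, and hence of each $\eta$, by Lemma \ref{step}. So the composite in (iii) is sent to a regular epimorphism which factors through $\kappa_N(i)$. Consequently, $\kappa_N(i)$ is a regular epimorphism.
\end{proof}

Before turning to the counterexamples, we record a case in which algebraicity does hold. Say that a matrix has \emph{height one} if no $x_a$ occurs in its right columns.

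\begin{proposition}\label{heightone}
If $M$ and $N$ have height one and $M\var N$, then $M\reg N$.
\end{proposition}
\begin{proof}
No identity of $M$ has a bare variable as one side. Hence $T_MD$ is the disjoint union of $D$ and a structure $T'D$, and the functor $T'$ preserves colimits of $\omega$-chains. Put $G=G_N$ and define $\delta:G\to T'G$ by $\delta(x)=p_1(x,\dots,x)$. The colimit $B$ of
$$G\xrightarrow{\ \delta\ }T'G\xrightarrow{\ T'\delta\ }T'^2G\longrightarrow\cdots$$
satisfies $T'B\cong B$. Thus $B$ is an algebra satisfying the identities of $M$, and its relation is compatible with the operations.

As $M\var N$, the right columns of $N$ can be realized in $B$. They can therefore be realized in some $T'^dG$, and hence in $T_M^dG$. They involve no element of $G$, so Theorem \ref{criterion}(iii) holds.
\end{proof}

\section{Loops in varieties}

In a variety one may apply an operation to its own values. The last step of each of the following computations depends on this.

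\begin{proposition}\label{varieties}
{\rm(1)} If $M$ is a non-trivial simple matrix with $m$ left columns, then $M\var\Loop(2,m+1)$.

{\rm(2)} $\NU_3\var\Loop(2,3)$ and $\Perm_3\var\Loop(2,3)$. In both cases the loop may be chosen adjacent to a prescribed vertex of the given triangle.
\end{proposition}
\begin{proof}
(1) Let a compatible relation $R$ contain $(a_b,a_c)$ for all distinct $b,c\in\{0,\dots,m\}$, and put $w=p(a_1,\dots,a_m)$. Fix $c\ge1$. Since $M$ is non-trivial, there is a row $i$ with $c\notin C_i$. Apply $p$ to the pairs $(a_b,a_c)$ for $b\in C_i$ and $(a_b,a_0)$ for $b\notin C_i$. By (\ref{absorb}) we obtain $(w,a_c)\in R$. Now apply the idempotent operation $p$ to $(w,a_1),\dots,(w,a_m)$. This gives $(w,w)\in R$.

(2) Let $R$ contain the six ordered pairs formed from two of $a,b,c$. For a majority term $p$, put $w=p(a,b,c)$. Applying $p$ to $(a,b),(b,a),(c,a)$ gives $(w,a)\in R$. Similarly $(w,b),(w,c)\in R$, and applying $p$ to these three pairs gives $(w,w)\in R$.

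For $\Perm_3$, put $w=p_1(a,a,b)=p_2(a,b,b)$. Applying $p_1$ to $(a,b),(a,c),(b,c)$ gives $(w,b)\in R$. Applying $p_2$ to $(a,c),(b,c),(b,a)$ gives $(w,a)\in R$. Finally, applying $p_1$ to $(w,a),(w,a),(w,b)$ gives $(w,w)\in R$.
\end{proof}

Part (2) is the allegorical law displayed in the Introduction. For the more general statements we use two theorems of Ol\v s\'ak. A \emph{Taylor variety} is one which satisfies an idempotent linear Mal'tsev condition that cannot be satisfied by projections.
\begin{itemize}
\item[(O1)] Every Taylor variety satisfies $\Loop(3,2)$ \cite{O1}.
\item[(O2)] $\Loop(2,s)\var\Loop(2,3)$ for all $s\ge3$ \cite{O2}.
\end{itemize}

\begin{corollary}\label{allloops}
Every non-trivial simple matrix $M$ satisfies $M\var\Loop(n,s)$ for all $n\ge2$ and $s\ge3$.
\end{corollary}
\begin{proof}
By Proposition \ref{varieties}(1) and (O2), we have $M\var\Loop(2,3)$. (If $m=1$, use that $\Loop(2,2)$ trivially implies $\Loop(2,3)$.) Given an $n$-ary relation $R$, apply this to $\{(a,b):(a,b,\dots,b)\in R\}$.
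\end{proof}

\section{Exact categories without loops}

For $N=\Loop(n,s)$, the structure $G_N$ has no loop, and condition (iii) of Theorem \ref{criterion} says that some $T_{M_d}\cdots T_{M_1}G_N$ has one. So we need explicit descriptions of $T_MD$.

Let $M$ be simple and $2$-trivial. If $a\in D^m$ is an instance of the $i$-th left row, then the identity of that row equates $p(a)$ with $a_c$, for any $c\in C_i$. Since any two of the sets $C_i$ meet, this value does not depend on the row. Consequently,
\begin{equation}\label{simpleform}
T_MD=D\;\sqcup\;\{p(a): a\in D^m\text{ is not an instance of a left row}\}.
\end{equation}

For $M=\Perm_s$ with $s\ge3$, inspection of the identities shows that the elements of $T_MD$ are the following classes.
\begin{itemize}
\item For $a\in D$, the class consisting of $a$, all $p_1(a,b,b)$, all $p_{s-1}(b,b,a)$, all $p_j(a,a,a)$ and all $w_j(a,a)$.
\item For $1\le j\le s-2$ and $a\ne b$, the class $\{p_j(a,a,b),\,w_j(a,b),\,p_{j+1}(a,b,b)\}$. We say that it has \emph{type} $j$.
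\item For $a\ne b$ and $b\ne c$, the singletons $\{p_j(a,b,c)\}$.
\end{itemize}
In both cases $\eta_D$ is injective.

\begin{lemma}\label{loopfree}
Let $n\ge2$, and let $M$ be an $n$-trivial simple matrix or one of the matrices $\Perm_s$, $s\ge3$. If a structure $D$ with an $n$-ary relation has no loop, then $T_MD$ has no loop.
\end{lemma}
\begin{proof}
As $\eta_D$ is injective, no tuple of $D$ becomes a loop.

Let $M$ be simple, and suppose that $p(t_1,\dots,t_m)$ is a loop at $v$. If $v\notin D$, then by (\ref{simpleform}) all components of this tuple are the same formal expression, so that $t_1$ is a loop. If $v\in D$, then the $\nu$-th component is an instance of some row $i_\nu$, with value $v$. Choose $c\in C_{i_1}\cap\dots\cap C_{i_n}$. Then $t_c=(v,\dots,v)$. Either case contradicts the hypothesis on $D$.

Let $M=\Perm_s$. By the list above, for fixed $j\le s-2$ the class of $p_j(a,b,c)$ determines $a$, and for $j=s-1$ it determines $c$. Hence, if $p_j(t_1,t_2,t_3)$ is a loop, then so is $t_1$ or $t_3$.
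\end{proof}

We can now state the principal result of the paper.

\begin{theorem}\label{main}
{\rm(1)} There is a small Barr-exact Goursat category which satisfies every simple matrix not implying the Mal'tsev property in varieties, and which fails $\Loop(2,s)$ for all $s\ge2$. In particular, it is a majority category.

{\rm(2)} There is a small Barr-exact Goursat category which satisfies $\NU_4$ and fails $\Loop(3,2)$.

{\rm(3)} Let $M$ be $\Perm_3$, or any non-trivial simple matrix not implying the Mal'tsev property in varieties. Then $M\var\Loop(2,3)$, but this implication fails for Barr-exact categories.
\end{theorem}
\begin{proof}
Let $\M_n$ consist of $\Perm_3$ and all $n$-trivial simple matrices. By Proposition \ref{satisfies}, the category $\Ex_n(\M_n)$ satisfies $\M_n$. By Lemma \ref{loopfree}, condition (iii) of Theorem \ref{criterion} fails for every $N=\Loop(n,s)$. Hence $\Ex_n(\M_n)$ fails all these matrices. Taking $n=2$ gives (1), and taking $n=3$ gives (2). Assertion (3) follows from (1), Proposition \ref{varieties}(2) and Corollary \ref{allloops}.
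\end{proof}

For $M=\NU_3$ and $M=\Perm_3$, the proof of (3) uses neither (O1) nor (O2).

\begin{corollary}\label{embedding}
The category of Theorem {\rm\ref{main}(1)} has no jointly conservative family of regular functors into varieties each of which is Goursat or satisfies a non-trivial simple matrix. The category of Theorem {\rm\ref{main}(2)} has no such family into Taylor varieties. In particular, for $s\ge3$, a small exact $s$-permutable category need not embed conservatively, by a regular functor, into a product of $s$-permutable varieties.
\end{corollary}
\begin{proof}
Regular functors preserve images and the construction $\kappa_N$. A jointly conservative family of them therefore reflects the validity of $N$. The varieties in the first assertion satisfy $\Loop(2,3)$ by Section 5, and those in the second satisfy $\Loop(3,2)$ by (O1). Finally, Goursat categories are $s$-permutable for all $s\ge3$, and $s$-permutable varieties are Taylor varieties.
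\end{proof}

For simple matrices, the discrepancy with Corollary \ref{allloops} can be described completely.

\begin{corollary}
Let $M$ be simple, $n\ge2$ and $s\ge3$. Then $M\reg\Loop(n,s)$ if, and only if, $M$ is not $n$-trivial.
\end{corollary}
\begin{proof}
Necessity follows from Lemma \ref{loopfree} and Theorem \ref{criterion}. Conversely, let $C_{i_1}\cap\dots\cap C_{i_n}=\emptyset$. In row $i_\nu$, replace the variable of the right column by $x_1$. Replace all other variables by $x_2$ if $\nu=1$, and by $x_3$ if $\nu>1$. The left columns $t_1,\dots,t_m$ of the resulting $n$ rows are non-constant, so they are tuples of $G=G_{\Loop(n,s)}$. The tuple $p(t_1,\dots,t_m)$ is then a loop of $T_MG$ at $x_1$.
\end{proof}

For the Siggers condition, Theorem \ref{criterion} also yields an algorithm with an arbitrary matrix as hypothesis. Let $K_s$ denote the complete loopless graph on $s$ vertices.

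\begin{corollary}
Let $M$ be any matrix with $m$ left columns, and put $s=\max(3,2m)$. Then $M\reg\Loop(2,3)$ if, and only if, the finite structure $T_MK_s$ has a loop.
\end{corollary}
\begin{proof}
If $T_MK_s$ has a loop, then $M\reg\Loop(2,s)$. Moreover, $\Loop(2,s)\reg\Loop(2,3)$ by (O2) and Proposition \ref{heightone}.

Conversely, suppose that $M\reg\Loop(2,3)$. By Theorem \ref{criterion}, some loopless $D$ acquires a loop in $T_MD$. This loop is presented by at most $m$ pairs of $D$. Choose a function $D\to K_s$ which is injective on their entries. It sends these pairs to edges. Since the underlying set of $T_MD$ is functorial for arbitrary functions, it also preserves the equality of the two components of the loop. Hence $T_MK_s$ has a loop.
\end{proof}

\section{There is no weakest non-trivial matrix condition}

By (O1), a single non-trivial matrix holds in all Taylor varieties. Theorem \ref{main}(2) shows that this particular matrix does not play the same role for exact categories. We now show that no other matrix does.

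\begin{theorem}
Let $N$ be a matrix which fails in the category of sets. For all sufficiently large $s$, there is a small Barr-exact category which is $s$-permutable, satisfies $\NU_s$ and fails $N$.
\end{theorem}
\begin{proof}
Let $N$ have $n$ rows, and let $H=H_N$ have $\alpha$ elements and $\beta$ tuples. Choose $s>\max(\alpha+2,\,n\beta)$ and put $\M=\{\NU_s,\Perm_s\}$. We claim that for $M\in\M$ and every homomorphism $h:H\to T_MD$, there is a homomorphism $h':H\to D$ with $h'(v)=d$ whenever $h(v)=\eta_D(d)$.

Let $M=\NU_s$. For each tuple $\tau$ of $H$, present $h(\tau)$ either as a tuple of $D$ or as $p(t_1,\dots,t_s)$. For each component of these presentations which is an instance of a row, choose one such row. Fewer than $s$ rows are chosen, so their sets $C_i$ have a common member $c$. Using (\ref{simpleform}), put $h'(v)=d$ if $h(v)=d\in D$, and $h'(v)=a_c$ if $h(v)=p(a)\notin D$. Then $h'(\tau)$ is the given tuple of $D$ in the first case, and $t_c$ in the second.

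Let $M=\Perm_s$. Since $\alpha<s-2$, there is a type $j$ which does not occur in $h(H)$. Send $d\in D$ to itself, and send $p_i(a,b,c)$ to $a$ if $i\le j$ and to $c$ if $i>j$. By the list in Section 6, this is well defined on all classes not of type $j$. Let $h'$ be its composite with $h$. If $h(\tau)=p_i(t_1,t_2,t_3)$, then $h'(\tau)$ is $t_1$ or $t_3$. If $h(\tau)$ is a tuple of $D$, then $h'(\tau)$ is that tuple. This proves the claim.

If condition (iii) of Theorem \ref{criterion} held, then applying the claim $d$ times would give a retraction $H_N\to G_N$. The rule $N$ would then hold for all relations on sets, contrary to our assumption. So $\Ex_n(\M)$ fails $N$, while it satisfies $\M$ by Proposition \ref{satisfies}.
\end{proof}

The following example makes the difference between varieties and regular categories visible on a single graph.

\begin{example}
Let $M=\NU_3$, and let $K_3$ have the vertices $a,b,c$. In $T_MK_3$, the new vertex $v_1=p(a,b,c)$ is adjacent to $a$, $b$ and $c$, by the first computation in the proof of Proposition \ref{varieties}(2). In $T_M^2K_3$, the expression $p(a,b,c)$ names a further new vertex $v_2$. It is adjacent to $a,b,c$ for the same reason, and it is adjacent to $v_1$ because $p(v_1,v_1,v_1)=v_1$.

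Continuing in this way, we find in $T_M^dK_3$ a complete graph on $a,b,c,v_1,\dots,v_d$. By Lemma \ref{loopfree}, no loop ever appears. In a majority algebra all the $v_i$ are the same element, and the edge from $v_1$ to $v_2$ is the loop of Proposition \ref{varieties}. A regular majority category has to supply each $v_i$ after passing to a cover, but nothing obliges it to supply the same one twice.
\end{example}

\end{document}
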